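\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{th42}{Theorem 4.2}
\newtheorem*{th43}{Theorem 4.3}
\newtheorem*{th44}{Theorem 4.4}
\newtheorem*{th53}{Theorem 5.3}
\newtheorem*{th55}{Theorem 5.5}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}{Remark}
\newtheorem*{Outline}{Outline of the paper}
\newtheorem*{Notation}{Notation}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tp}{top}

\title{Sharp bounds on the size of the Schur multiplier\\ of finite $p$-groups}
\author{Claude}
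\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a non-abelian group of order $p^n$ with $|\gamma_2G|=p^k$, $d(G)=d$, $d(G/Z)=\delta$ and $d(\gamma_2G/\gamma_3G)=k'$. Kalithasan, Mavely and Thomas bounded the size of the Schur multiplier $M(G)$ in terms of these parameters, and their bound is attained when $k=k'\geq\delta-1$, $n=d+k$ and $p$ is odd. We prove stronger bounds, with no restriction on the nilpotency class. For odd $p$ they give the exact maximum of $|M(G)|$ for all parameters with $k=k'$. For $p\geq5$ they also give it when $k\leq 2k'$, $\delta\leq k'+1$ and $n-k\geq d+\delta$. For all $d$, $\delta$ and $k'$, we show that the best possible coefficient of $k$ in the exponent is $\min(\delta-1,k')$. If $k$ grows like a non-integral power $\theta>1$ of this number, the best coefficient is asymptotically smaller by the factor $\lfloor\theta\rfloor/(\lfloor\theta\rfloor+1)$.

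\medskip
\noindent\emph{Keywords:} Schur multiplier, $p$-groups, special $p$-groups, nilpotent Lie algebras, alternating bilinear map, Borel-fixed ideal.

\noindent\emph{2020 MSC:} 20J05, 20D15, 20J06, 17B30.
\end{abstract}

\section{Introduction}
Upper bounds for the size of the Schur multiplier of a $p$-group go back to Green \cite{Green}, and they have been refined many times by taking more of the structure of the group into account \cite{GNY,EW,Nir,Hat17,JN,MT,Rai,KMT}. In this paper we look for the best possible bounds in terms of the parameters
\begin{equation}\label{param}
|G|=p^n,\quad |\gamma_2G|=p^k,\quad d(G)=d,\quad d(G/Z)=\delta,\quad d(\gamma_2G/\gamma_3G)=k'
\end{equation}
of a non-abelian $p$-group $G$. These always satisfy $2\leq\delta\leq d\leq n-k$ and $1\leq k'\leq\min(k,\binom\delta2)$. The strongest general bound that we know of is due to Kalithasan, Mavely and Thomas. It rests on an inequality of Ellis and Wiegold \cite{EW} and sharpens a theorem of Rai \cite{Rai}.

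\begin{theorem}[{\cite[Theorem 3.3]{KMT}}]\label{KMTbound}
Write $\binom\delta2-k'=\binom r2+t$ with $0\leq t<r$. Then
\[|M(G)|\leq p^{\frac12(d-1)(n+k)-k(d-\delta)-\binom\delta3+\binom r3+\binom t2}.\]
\end{theorem}

By \cite[Theorem 4.3]{KMT}, groups of exponent $p$ attain this bound when $k=k'\geq\delta-1$ and $n=d+k$. This leaves the ranges $k>k'$ and $k'<\delta-1$. For special groups with $2<k<d-1$, the exponent is lowered to $\binom d2+\binom k2+2$ in \cite[Theorem 3.8]{KMT}.

To state our results, write $n-k=\ell d+s$ with $0\leq s<d$, and put
\[\mu=\min(\delta,k'+1),\qquad \alpha=\ell\binom d2+\binom s2,\qquad e(G)=\log_p\frac{|M(G)|}{|M(G^{ab})|}.\]
The number $p^\alpha$ is the largest possible size of $M(G^{ab})$. Let $\sigma_\mu(m)$ be the sum of the first $m$ terms of the sequence
\begin{equation}\label{seq}
\underbrace{1,2,\dots,\mu-1},\ \underbrace{2,3,\dots,\mu-1},\ \dots,\ \underbrace{\mu-1},\ \mu-1,\ \mu-1,\ \dots,
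\end{equation}
which consists of $\mu-1$ blocks followed by a constant tail. Put $\tau_\mu=\sigma_\mu$ if $p\neq3$. If $p=3$, define $\tau_\mu$ in the same way after deleting the first block. In this notation the exponent in Theorem \ref{KMTbound} is
\begin{equation}\label{old}
\tfrac12(d-1)(n-k)+\sigma_\mu(k')+(\delta-1)(k-k')
\end{equation}
(see Lemma \ref{compare}). Our main theorem is the following.

\begin{th42}
Every non-abelian $p$-group $G$ satisfies $e(G)\leq\sigma_\mu(k')+\tau_\mu(k-k')\leq\sigma_\mu(k)$. In particular,
\[|M(G)|\leq p^{\alpha+\sigma_\mu(k')+\tau_\mu(k-k')}.\]
\end{th42}

The weaker estimate $e(G)\leq\sigma_\mu(k)$ already says that in Theorem \ref{KMTbound} one may replace $\delta$ by $\mu$, and compute $r$ and $t$ from $\min(k,\binom\mu2)$ in place of $k'$. The prime $3$ has to be treated separately. Hatui \cite{Hat17} found a group of order $3^7$ with $d=\delta=k'=3$, $k=4$ and $|M(G)|=3^{10}$. This group attains our bound, and it would violate the bound with $\sigma_\mu$ in place of $\tau_\mu$.

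The condition $k=k'$ means that $\gamma_2G$ is central and elementary abelian, so it holds for all special groups. In this case a further saving is possible when $\delta>k+1$.

\begin{th43}
If $k=k'$ and $\delta\geq k+2$, then $|M(G)|\leq p^{\alpha+\binom k2+\eta(\delta,k)}$, where
\[\eta(\delta,k)=\begin{cases}1&\text{if }k+2=\delta\leq2k,\\0&\text{if }k+3\leq\delta\leq2k,\\-1&\text{if }\delta>2k.\end{cases}\]
\end{th43}

Special groups with $k=1$, with $k=2$, and with $k=3$, $d\geq10$ were treated earlier in \cite{BT}, \cite{Hat20} and \cite[Corollary 1.6]{Rai}. The next theorem shows that for odd $p$, Theorems \ref{main} and \ref{special} settle the case $k=k'$ completely.

\begin{th53}
Let $2\leq\delta\leq d\leq n-k$ and $1\leq k'\leq\binom\delta2$.
\begin{enumerate}
\item[(i)] Let $k=k'$, with $\delta$ even if $k=1$. Suppose that $p$ is odd or that $n-k\geq d+\delta$. Then some $p$-group with these parameters attains the bound of Theorem \ref{main} if $\delta\leq k+1$, and that of Theorem \ref{special} if $\delta\geq k+2$.
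\item[(ii)] Let $k'<k\leq2k'$ and $\delta\leq k'+1$. Suppose that $p\geq5$ and $n-k\geq d+\delta$, or that $p=2$ and $n-k\geq2d+\delta$. Then some $p$-group with these parameters attains the bound of Theorem \ref{main}.
\end{enumerate}
\end{th53}

The parity condition excludes no group, since $G/Z$ is a symplectic space when $k=1$. Table \ref{table} compares the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$p$&$n$&$d$&$\delta$&$k$&$k'$&Best bound in \cite{KMT}&New bound&Attained\\
\hline
odd&13&9&9&4&4&44&41&yes\\
$\geq5$&100&10&10&80&40&692&574&yes\\
$3$&39&8&8&29&28&182&171&not decided\\
$\neq3$&120&20&20&100&3&2039&483&not decided\\
\hline
\end{tabular}
\caption{Upper bounds for $\log_p|M(G)|$}\label{table}
\end{table}

When $k$ is large compared with $\mu^2$, Theorem \ref{main} gives roughly $e(G)\leq(\mu-1)k$. This can be improved again.

\begin{th44}
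\begin{enumerate}
\item[(i)] If $2\leq u\leq j\leq\mu$ and $k<\binom ju$, then
\[e(G)\leq\Bigl(\mu-1-\frac{\mu-j+1}{u}\Bigr)k.\]
In particular, if $c\geq1$ is a fixed integer, $\mu\to\infty$ and $k=o(\mu^{c+1})$, then $e(G)\leq(\frac c{c+1}+o(1))\mu k$.
\item[(ii)] For fixed $p$ and fixed $\mu\geq3$, the difference $(\mu-1)k-e(G)$ tends to infinity with $k$, uniformly in $G$.
\end{enumerate}
\end{th44}

Our last theorem shows that the coefficients $\mu-1$ and $c/(c+1)$ are optimal.

\begin{th55}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] Let $2\leq\delta\leq d$ and $1\leq k'\leq\binom\delta2$. There is a sequence of $p$-groups with these values of $d$, $\delta$, $k'$ such that $k\to\infty$ and $e(G)/k\to\min(\delta-1,k')$.
\item[(ii)] Let $c\geq1$ be an integer and $c<\theta<c+1$. There is a sequence of $p$-groups such that $\mu\to\infty$, $\log k/\log\mu\to\theta$ and $e(G)/(\mu k)\to c/(c+1)$.
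\end{enumerate}
\end{th55}

\begin{Remark}
We do not determine the exact maximum of $|M(G)|$ for all parameters. It remains open in general for $k>k'$ outside Theorem \ref{sharp}(ii), and for $p=2$ when $n-k<d+\delta$. By Theorems \ref{large}(ii) and \ref{asymp}(i), for fixed $p,d,\delta,k'$ with $\mu\geq3$ the maximum of $e(G)$ is not eventually an affine function of $k$. Thus no bound of the shape of Theorem \ref{KMTbound} or Theorem \ref{main} can be exact for all $k$.
\end{Remark}

\begin{Remark}
The first example in the introduction of \cite{KMT} is listed with $d=\delta=6$, $k=4$ and $|M(G)|=3^{23}$, whereas Theorem \ref{special} gives $3^{22}$ for these parameters. There is no conflict: the element $g_2g_6^{-1}$ of that group is central, so it has $\delta=5$.
\end{Remark}

\begin{Outline}
In Section 2, we bound the multiplier of a graded Lie algebra. We extend the basis of commutators constructed in \cite[Section 2]{KMT} to all degrees, and we count its elements after degenerating the defining ideal to a Borel-fixed one. This kind of degeneration is standard for polynomial and exterior algebras \cite{Har,AHH}, and counting monomials by their last variable is modelled on \cite{EK}. In Section 3, we solve the extremal problem for nondegenerate alternating maps. In Section 4, we pass from $p$-groups to Lie algebras and prove the upper bounds. In Section 5, we construct the groups of Theorems \ref{sharp} and \ref{asymp}.
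\end{Outline}

\begin{Notation}
We write $\gamma_iG$ for the terms of the lower central series, $Z=Z(G)$ for the center, $\Phi(G)$ for the Frattini subgroup, and $d(G)$ for the least number of generators. The cyclic group of order $q$ is $C_q$. Brackets are left-normed, and $[y,{}_ax]=[y,x,\dots,x]$ with $a$ copies of $x$. The derived algebra of a Lie algebra $L$ is $L'$. We fix an algebraic closure $\K$ of $\Fp$.
\end{Notation}

\section{The multiplier of a graded Lie algebra}
By a \emph{graded Lie algebra} we mean a finite-dimensional Lie algebra $L=L_1\oplus L_2\oplus\cdots$ over $\K$ that is generated by $L_1$. Write $L=F/R$, where $F$ is free on a basis $x_1,\dots,x_d$ of $L_1$. Then $\widehat L=F/[R,F]$ is a graded central extension of $L$ with kernel $H_2(L)=R/[R,F]$. Put
\begin{equation}\label{eL}
e(L)=\dim H_2(L)-\binom d2=\dim\widehat L_{\geq3}-\dim L'.
\end{equation}
By the K\"unneth formula, an abelian direct summand does not change $e(L)$. Let $\delta(L)$ be the codimension of $Z(L)\cap L_1$ in $L_1$, and let $\mu(L)=\min(\delta(L),\dim L_2+1)$. In this section $\mu$ denotes any integer with $\mu\geq2$.

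\subsection{A numerical lemma}
Let $\sigma^1_\mu=\sigma_\mu$, and let $\sigma^2_\mu$ be defined by \eqref{seq} with the first block deleted. For $\epsilon\in\{1,2\}$, call a tuple $(m_2,\dots,m_\mu)$ of non-negative integers \emph{$\epsilon$-admissible} if
\[m_j\geq\min(m_{j+1},j-\epsilon)\qquad(2\leq j<\mu).\]

\begin{lemma}\label{numerical}
The maximum of $\sum_j(j-1)m_j$ over the $\epsilon$-admissible tuples with sum $m$ is $\sigma^\epsilon_\mu(m)$. Consequently $\sigma^\epsilon_\mu(m)+\sigma^\epsilon_\mu(m')\leq\sigma^\epsilon_\mu(m+m')$, $\sigma_\mu\leq\tau_\mu$ and $\sigma_\mu\leq\sigma_{\mu+1}$.
\end{lemma}
\begin{proof}
Let $m_j^*$ count the occurrences of $j-1$ among the first $m$ terms of the sequence defining $\sigma_\mu^\epsilon$. For $j<\mu$, the number $j-1$ occurs once in each of the first $j-\epsilon$ blocks and nowhere else, and it is always followed by $j,\dots,\mu-1$. Hence $(m_j^*)$ is $\epsilon$-admissible, and $m_i^*\leq\min(m_h^*+1,i-\epsilon)$ for $i<h$.

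Let $(m_j)$ be $\epsilon$-admissible with sum $m$. We claim that $\sum_{h>j}m_h\leq\sum_{h>j}m_h^*$ for all $j$. If this fails for $j$, then $m_h>m_h^*$ for some $h>j$. For every $i\leq j$, admissibility then gives $m_i\geq\min(m_h,i-\epsilon)\geq m_i^*$. So $(m_j)$ has a larger sum than $(m_j^*)$, a contradiction. Adding the claimed inequalities for $1\leq j<\mu$ proves the first assertion.

The other assertions follow because a sum of $\epsilon$-admissible tuples is $\epsilon$-admissible, a $1$-admissible tuple is $2$-admissible, and appending a zero preserves admissibility.
\end{proof}

\subsection{Construction of a basis of monomials}
A \emph{monomial} in $y_1,\dots,y_d$ is an iterated bracket of these letters. Its multidegree in $\mathbb N^d$ records how often each letter occurs, and $\tp(w)$ is the largest index occurring in $w$. We shall use the following consequence of the Jacobi identity.
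\begin{quote}
$(*)$ A monomial involving a letter $y$ is a linear combination of left-normed monomials of the same multidegree that begin with $y$.
\end{quote}

\begin{lemma}\label{basis}
Let $y_1,\dots,y_d$ be generators of $\widehat L$, not necessarily homogeneous. There is a set $B$ of monomials in $y_1,\dots,y_d$ such that
\begin{enumerate}
\item[(i)] for each $j$, the $b\in B$ with $\tp(b)\leq j$ map to a basis of the subalgebra of $L$ generated by the images of $y_1,\dots,y_j$;
\item[(ii)] $\widehat L'$ is spanned by the elements $[b,y_h]$ with $b\in B$ and $h\leq\tp(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compare two multidegrees by the last coordinate in which they differ. This is a well-ordering of $\mathbb N^d$ compatible with addition. Well-order the monomials by multidegree, breaking ties arbitrarily. Let $B$ consist of those whose image in $L$ is not in the span of the images of earlier monomials. The monomials with $\tp\leq j$ form an initial segment, which gives (i).

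Let $W$ be the span in (ii). We show by induction on the multidegree that every monomial of degree at least $2$ lies in $W$. By $(*)$, it is enough to treat $[w,y_h]$ with $h\leq\tp(w)$. Modulo the central ideal $H_2(L)$, the element $w$ is a combination of members $b$ of $B$ whose multidegree is at most that of $w$. If the multidegrees are equal, then $\tp(b)=\tp(w)$ and $[b,y_h]\in W$. Otherwise $[b,y_h]$ has smaller multidegree than $[w,y_h]$, and it lies in $W$ by induction.
\end{proof}

\subsection{Degeneration to a shifted algebra}
Let $U_a$ denote the span of $x_a,\dots,x_d$.

\begin{definition}
A graded Lie algebra $K$ with a basis $x_1,\dots,x_d$ of $K_1$ is \emph{shifted} if every assignment $x_a\mapsto u_a\in U_a$ $(1\leq a\leq d)$ extends to an endomorphism of $K$. It is \emph{strongly shifted} if this holds for all $u_a\in U_a+K'$.
\end{definition}

Since $\K$ is infinite, a shifted algebra $K$ has the following properties.
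\begin{enumerate}
\item[(S1)] $K$ is graded by multidegree, because the generators can be rescaled independently.
\item[(S2)] A non-zero monomial remains non-zero if its distinct letters $x_{b_1},\dots,x_{b_u}$ are replaced by distinct letters $x_{a_1},\dots,x_{a_u}$ with $a_i\leq b_i$. Indeed, an endomorphism sends the new monomial to the old one.
\item[(S3)] For $a<j$, there is a derivation $D_{aj}$ of $K$ that sends $x_a$ to $x_j$ and the other generators to $0$. It is the coefficient of $\lambda$ in the endomorphism $x_a\mapsto x_a+\lambda x_j$.
\end{enumerate}
Let $K'(j)$ be the span of the monomials of degree at least $2$ with $\tp=j$. Lemma \ref{basis} with $y_i=x_i$ gives $\dim\widehat K_{\geq3}\leq\sum_jj\dim K'(j)$, that is,
\begin{equation}\label{count}
e(K)\leq\sum_{j\geq2}(j-1)\dim K'(j).
\end{equation}

\begin{prop}\label{degenerate}
Let $L$ be a graded Lie algebra with $\mu(L)\leq\mu$.
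\begin{enumerate}
\item[(i)] There is a shifted $K$ with $\dim K_1=\mu$, $\dim K_i=\dim L_i$ for $i\geq2$, and $e(K)\geq e(L)$.
\item[(ii)] There is a strongly shifted $K$ with $\dim K_1=\mu$, $\dim K'=\dim L'$ and $e(K)\geq e(L)$.
\end{enumerate}
\end{prop}
\begin{proof}
We use Borel's fixed point theorem \cite[Theorem 10.4]{Bor}: a connected solvable linear algebraic group acting on a non-empty complete variety has a fixed point.

(i) Adding an abelian summand, we may assume that $d\geq\mu$. Choose the basis so that $x_j$ is central for $j>\delta(L)$. Let $c$ be the class of $L$, let $\overline F=F/F_{\geq c+2}$, and let $\overline R$ be the image of $R$. Let $X$ be the set of subspaces $S$ such that
\[\overline F_{c+1}\subseteq S\subseteq\overline F',\quad[S,\overline F]\subseteq S,\quad\dim S=\dim\overline R,\quad\dim[S,\overline F]\leq\dim[\overline R,\overline F].\]
This is a closed subset of a Grassmannian. For $S\in X$, the space $H_2(\overline F/S)=S/[S,\overline F]$ has dimension at least $\dim H_2(L)$. Let $X_0\subseteq X$ consist of the graded $S$ that have the same dimension as $\overline R$ in each degree and contain $[x_j,\overline F]$ for all $j>\delta(L)$. It is closed and contains $\overline R$.

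The endomorphisms of $\overline F$ that send each $x_a$ into $U_a$ form an affine space. The invertible ones are dense in it, and they form a connected solvable group that preserves $X_0$. A fixed point $S$ is stable under the whole affine space, by density. Thus $K=\overline F/S$ is shifted, and $e(K)\geq e(L)$.

Suppose that $[x_a,x_j]\neq0$ in $K$ with $a<j$. Then $j\leq\delta(L)$. Also $[x_1,x_h]\neq0$ for $2\leq h\leq j$ by (S2), so $j\leq\dim L_2+1$. Hence $x_{\mu+1},\dots,x_d$ span an abelian direct summand of $K$. The quotient by this summand is the required algebra.

(ii) By (i), we may assume that $d=\mu$. Repeat the argument with $X$ and the endomorphisms that send each $x_a$ into $U_a+\overline F'$. The invertible ones form an extension of a triangular group by a unipotent group, and this group is again connected and solvable. A fixed point $S$ is graded, since it is stable under rescaling the generators. So $\overline F/S$ is as required.
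\end{proof}

\subsection{Estimating $e(L)$}
\begin{lemma}\label{admissible}
Let $K$ be shifted with $\dim K_1=\mu$. Put $m_j=\dim(K'(j)\cap K_2)$ and $m_j'=\dim(K'(j)\cap K_{\geq3})$. Then $(m_j)$ is $1$-admissible. The tuple $(m_j')$ is $2$-admissible, and it is $1$-admissible if $p\neq3$.
\end{lemma}
\begin{proof}
Fix $j$ with $2\leq j<\mu$. Let $\phi$ be the endomorphism that sends $x_j$ to $x_{j+1}$ and fixes the other generators. If $[x_j,x_{j+1}]=0$, then $\phi$ maps $K'(j)\cap K_2$ onto $K'(j+1)\cap K_2$, so $m_j\geq m_{j+1}$. Otherwise $m_j=j-1$ by (S2).

Call a monomial in $x_1,\dots,x_{j+1}$ \emph{mixed} if it has degree at least $3$ and involves both $x_j$ and $x_{j+1}$. If all mixed monomials vanish, then $\phi$ shows in the same way that $m_j'\geq m_{j+1}'$. Otherwise let $w$ be a non-zero mixed monomial of least degree. By $(*)$, we may take it to be left-normed and to begin with $x_{j+1}$. We show that $m_j'\geq j-1$, except that for $p=3$ we may only get $m_j'\geq j-2$.

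\textbf{Case 1:} $w$ has degree at least $4$. Write $w=[w',x_h]$. By minimality $w'$ is not mixed, so it does not involve $x_j$, and $h=j$. For $a<j$, the element $D_{aj}w'$ is a sum of mixed monomials shorter than $w$, so it is zero. Hence $D_{aj}[w',x_a]=w$, and $[w',x_a]\neq0$. Replacing $x_{j+1}$ by $x_j$ in these $j-1$ monomials gives non-zero elements of $K'(j)\cap K_{\geq3}$ with distinct multidegrees.

\textbf{Case 2:} $w$ has degree $3$ and involves only $x_j$ and $x_{j+1}$. Replacing these letters by $x_a$ and $x_j$, for each $a<j$, again gives $j-1$ such elements.

\textbf{Case 3:} $w$ has degree $3$ and involves $x_h,x_j,x_{j+1}$ with $h<j$. Replacing these letters by $x_1,x_a,x_j$, for $1<a<j$, gives $j-2$ such elements. We claim that $[x_j,x_1,x_1]$ is one more if $p\neq3$. Suppose that it vanishes. Then $[v,z,z]=0$ for all $v\in U_j$ and $z\in K_1$, and so $[v,z,z']=-[v,z',z]$. Taking $v=x_j$ and then $v=x_{j+1}$, we obtain
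\[[x_h,x_j,x_{j+1}]=[x_j,x_{j+1},x_h]=[x_{j+1},x_h,x_j].\]
The three terms have sum zero. Since $p\neq3$, they all vanish, contrary to $w\neq0$.
\end{proof}

\begin{prop}\label{lie1}
If $\mu(L)\leq\mu$, then $e(L)\leq\sigma_\mu(\dim L_2)+\tau_\mu(\dim L_{\geq3})$.
\end{prop}
\begin{proof}
Take $K$ as in Proposition \ref{degenerate}(i), and combine \eqref{count} with Lemmas \ref{admissible} and \ref{numerical}.
\end{proof}

\begin{prop}\label{lie2}
If $\mu(L)\leq\mu$, $2\leq u\leq j\leq\mu$ and $\dim L'<\binom ju$, then
\[e(L)\leq\Bigl(\mu-1-\frac{\mu-j+1}u\Bigr)\dim L'.\]
\end{prop}
\begin{proof}
Take $K$ as in Proposition \ref{degenerate}(ii). Put $i=j-u$ and $J=\{i+1,\dots,\mu\}$. Every multilinear monomial in $x_{i+1},\dots,x_{i+u}$ vanishes. Otherwise (S2) would give a non-zero multilinear monomial on each $u$-subset of $\{x_1,\dots,x_j\}$, and then $\dim K'\geq\binom ju$.

Let $N_a$ be the ideal $U_a+K'$. Since $K$ is strongly shifted, the left-normed bracket of $N_{i+1},\dots,N_{i+u}$ is zero in every order. Consider a monomial involving $x_{b_1},\dots,x_{b_u}$, where $i<b_1<\dots<b_u$, so that $x_{b_h}\in N_{i+h}$. By $(*)$, it is a combination of left-normed monomials beginning with $x_{b_1}$. Each of these lies in the bracket of the ideals $N_{i+h}$, taken in the order in which the letters $x_{b_h}$ first occur. Therefore a non-zero monomial involves at most $u-1$ distinct letters with index in $J$.

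For $S\subseteq J$, let $m(S)$ be the dimension of the span of the monomials of degree at least $2$ whose set of indices meets $J$ exactly in $S$. With the convention $\max\varnothing=i$, inequality \eqref{count} gives
\[(\mu-1)\dim K'-e(K)\geq\sum_Sm(S)(\mu-\max S).\]
If $a\in S'\subseteq J$, then $S'\setminus\{\max S'\}$ is termwise at most $S'\setminus\{a\}$. So an endomorphism maps the first span onto the second, and $m(S'\setminus\{\max S'\})\geq m(S'\setminus\{a\})$. For $0\leq h\leq u-1$, it follows that
\begin{align*}
\sum_{|S|=h}m(S)(\mu-\max S)&=\sum_{|S'|=h+1}m(S'\setminus\{\max S'\})\\
&\geq\frac1{h+1}\sum_{|S'|=h+1}\ \sum_{a\in S'}m(S'\setminus\{a\})=\frac{\mu-i-h}{h+1}\sum_{|S|=h}m(S).
\end{align*}
The last fraction is at least $(\mu-j+1)/u$. Summing over $h$ completes the proof.
\end{proof}

The next proposition uses Zelmanov's theorem \cite{Z1,Z2} that a finitely generated Lie algebra over a field is nilpotent if it satisfies an Engel identity $[y,{}_Nx]=0$. It is needed only for Theorem \ref{large}(ii).

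\begin{prop}\label{lie3}
Let $\mu\geq3$, let $L$ be non-abelian with $\mu(L)\leq\mu$, and put $\Delta=(\mu-1)\dim L'-e(L)$. Then $\Delta\geq1$, and $\dim L'$ is bounded in terms of $p$, $\mu$ and $\Delta$.
\end{prop}
\begin{proof}
Take $K$ as in Proposition \ref{degenerate}(i). By (S2) we have $[x_1,x_2]\neq0$, so \eqref{count} gives $\Delta\geq\mu-2\geq1$.

Let $y_1,y_2\in K$ be linearly independent modulo $K'$, and let $Y$ be the subalgebra they generate. Lift them to $\widehat K$ and extend them to a generating set of size $\mu$. By \eqref{eL} and Lemma \ref{basis},
\[\mu\dim K'-\Delta\leq\dim\widehat K'\leq\sum_{b\in B}\tp(b)\leq\mu\dim K-\dim Y.\]
Thus $\dim Y\leq N$, where $N=\mu^2+\Delta$. As $Y$ is nilpotent, $[y_1,{}_Ny_2]=0$. Such pairs are Zariski dense in $K\times K$, so this identity holds in $K$. Hence $K$ is a quotient of the relatively free $N$-Engel algebra on $\mu$ generators over $\K$, which is finite-dimensional by Zelmanov's theorem.
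\end{proof}

\section{Nondegenerate alternating maps}
Let $A\colon U\times U\to V$ be an alternating bilinear map whose image spans $V$, where $\dim U=\delta$ and $\dim V=k$. Let $Q(A)$ be the cokernel of the map
\[\Psi\colon\Lambda^3U\to V\otimes U,\qquad x\wedge y\wedge z\mapsto A(x,y)\otimes z+A(y,z)\otimes x+A(z,x)\otimes y,\]
which was used in \cite{BE,EW,KMT}. The graded Lie algebra $L_A=U\oplus V$ with bracket $A$ has $(\widehat{L_A})_{\geq3}=Q(A)$. So $e(L_A)=\dim Q(A)-k$, and Proposition \ref{lie1} with $\mu=k+1$ gives
\begin{equation}\label{crude}
\dim Q(A)\leq\binom{k+1}2+k.
\end{equation}
This also holds trivially for $k=0$. We call $A$ \emph{nondegenerate} if $A(u,U)=0$ implies $u=0$. Both this property and $\dim Q(A)$ are unchanged by extending the field. As in the study of breadth \cite{VL}, we work with an element whose centralizer is as small as possible.

\begin{prop}\label{alt}
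If $A$ is a nondegenerate map over $\K$ and $\delta\geq k+2$, then $\dim Q(A)\leq\binom{k+1}2+\eta(\delta,k)$.
\end{prop}
\begin{proof}
We compute in $\widehat{L_A}$ in degree $3$ and in $L_A$ in degree $2$. Thus $[u,u']=A(u,u')$, and $[v,u]$ is the class of $v\otimes u$ in $Q=Q(A)$. The proof has four steps.

\textbf{Step 1: An element of maximal rank.} Choose $x\in U$ so that $V_1=[x,U]$ has the largest possible dimension $b$. Put $C=\{c\in U\mid[x,c]=0\}$, $Y=U/C$ and $f=k-b$. We write $\bar u$ for the image of $u$ in $Y$.

Let $u\in U$. The map $[x+\lambda u,\,\cdot\,]\colon U[[\lambda]]\to V[[\lambda]]$ has rank $b$ modulo $\lambda$, and its minors of size $b+1$ vanish by the choice of $x$. Its kernel is therefore a direct summand of rank $\delta-b$ that reduces onto $C$. So each $c\in C$ lifts to an element $c+\lambda c_1+\lambda^2c_2+\cdots$ of the kernel, and
\begin{equation}\label{generic}
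[c,u]=[x,c_1],\qquad[c_1,u]=[x,c_2].
\end{equation}
In particular $[C,U]\subseteq V_1$. Hence $A$ induces an alternating map $\omega\colon Y\times Y\to V/V_1$ with spanning image. Note that $b\geq2$ if $f\geq1$.

\textbf{Step 2: A filtration of $Q$.} Put $Q_1=[V,x]$ and $Q_2=Q_1+[V_1,U]$. By the Jacobi identity, $[x,u,u']$ is symmetric in $u,u'$ modulo $Q_1$, and
\begin{equation}\label{xuc}
[x,u,c]=[c,u,x]\qquad(c\in C).
\end{equation}
Thus $[V_1,C]\subseteq Q_1$, and $\bar u\bar u'\mapsto[x,u,u']$ is a surjection $S^2Y\to Q_2/Q_1$, where $S^2Y$ is the degree two part of the symmetric algebra. Let $I$ be its kernel. Let $N$ be the kernel of $V\to Q_1$, $v\mapsto[v,x]$, and put $\rho=\dim I+\dim N$.

Since $[C,U]\subseteq V_1$, the Jacobi identity gives $[V,C]\subseteq Q_2$. So $Q/Q_2$ is a quotient of $Q(\omega)$. Applying \eqref{crude} to $\omega$, we get $\dim Q\leq k+\binom{b+1}2-\rho+\binom{f+1}2+f$. As $k=b+f$, this reads
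\begin{equation}\label{Qbound}
\dim Q-\binom{k+1}2\leq2-(b-2)(f-1)-\rho.
\end{equation}

Suppose that $z=[c,c']\neq0$ for some $c,c'\in C$, and write $z=[x,w]$. The Jacobi identity gives $[z,x]=0$ and $[z,U]\subseteq[V_1,C]\subseteq Q_1$. So $z\in N$ and $\bar wY\subseteq I$, whence $\rho\geq b+1$. The right side of \eqref{Qbound} is then at most $-1$, as required. From now on we assume that $[C,C]=0$.

\textbf{Step 3: A space of operators.} For $c\in C$, define $T_c\in\operatorname{End}(Y)$ by $[x,T_c\bar u]=[c,u]$. Then $T_x=1$, and $c\mapsto T_c$ is injective because $A$ is nondegenerate. So these operators form a space $\T$ of dimension $\delta-b\geq f+2$. By \eqref{generic}, for $T\in\T$ and $y,y'\in Y$ we have
\begin{equation}\label{omega}
\omega(y,Ty)=0,\qquad\text{and hence}\qquad\omega(y,Ty')+\omega(y',Ty)=0.
\end{equation}
If $\omega(\bar u,\bar u')=0$, then $[u,u',c]\in[V_1,C]\subseteq Q_1$. The Jacobi identity for $c,u,u'$ therefore shows that
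\begin{equation}\label{inI}
(Ty)y'-y(Ty')\in I\qquad\text{whenever }T\in\T\text{ and }\omega(y,y')=0.
\end{equation}
The Jacobi identity for $c,c',u$ gives $[c',u,c]=[c,u,c']$. By \eqref{xuc}, this means that $[x,(T_cT_{c'}-T_{c'}T_c)\bar u]\in N$. So $N\neq0$ unless the operators in $\T$ commute.

Choose $y\in Y$ so that both $h=\dim\T y$ and $\dim\omega(y,Y)$ are maximal. This is possible since each condition defines a non-empty open set. As $\T$ contains $1$ and a non-scalar operator, $h\geq2$. Put
\[Y_0=\{y'\mid\omega(y,y')=0\},\qquad b_0=\dim Y_0,\qquad\T_0=\{T\in\T\mid Ty=0\}.\]
Then $y\in\T y\subseteq Y_0$ and $\dim\T_0=\dim\T-h$. By \eqref{inI}, the image of $I$ in $S^2Y/yY=S^2(Y/\K y)$ contains the product of the subspaces $\T y/\K y\subseteq Y_0/\K y$. Moreover $I\cap yY$ contains $y(\T_0Y_0)$. Therefore
\begin{equation}\label{Ibound}
\dim I\geq(b_0-1)+(b_0-2)+\dots+(b_0-h+1)+\dim\T_0Y_0,
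\end{equation}
where each of the $h-1$ terms in parentheses is positive. If $f\geq1$, then $2\leq h\leq b_0\leq b-1$, so $b\geq3$.

\textbf{Step 4: Estimating $\rho$.} We distinguish three cases.

\textit{Case $f=0$.} Here $b_0=b=k$, and the right side of \eqref{Qbound} is $b-\rho$. By \eqref{Ibound}, $\rho\geq b-1$. If $\delta\geq k+3$, then $\dim\T\geq3$. So $h\geq3$ or $\T_0\neq0$, and $\dim I\geq b$. Suppose that $\delta>2k$, so that $\dim\T_0\geq b+1-h\geq1$. If the operators in $\T$ do not commute, then $N\neq0$ and $\rho\geq b+1$. If they commute, then $\T_0$ annihilates $\T y$, so $\dim\T_0\leq(b-h)\dim\T_0Y$. This forces $\dim\T_0Y\geq2$, and again $\rho\geq b+1$.

\textit{Case $f=1$.} Here $b_0=b-1$, and the right side of \eqref{Qbound} is $2-\rho$. By \eqref{Ibound}, $\rho\geq b-2\geq1$, which suffices for $\delta=k+2$. Let $\delta\geq k+3$, so that $\dim\T\geq4$. We claim that $\rho\geq b-1$. If not, then $h=2$ and $\T_0Y_0=0$. Take $y'\notin Y_0$. Evaluation at $y'$ is injective on $\T_0$, which has dimension at least $2$, and $\T_0y'\subseteq Y_0$ by \eqref{omega}. Since also $y'\in\T y'$, we get $\dim\T y'\geq3>h$, a contradiction.

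Thus $\rho\geq3$ if $b\geq4$, and we are done. If $b=3$, then $\rho\geq2$ and $h=2$. In this case the radical of $\omega$ is a line, which is $\T$-invariant by \eqref{omega}. Evaluating on a basis of $Y$ that contains a vector of this line gives $\dim\T\leq1+2+2$. So $\delta\leq8=2k$, and $\rho\geq2$ suffices.

\textit{Case $f\geq2$.} If $b=3$, then the kernel of $\omega\colon\Lambda^2Y\to V/V_1$ lies in $\K(y_2\wedge y_3)$ for some basis $y_1,y_2,y_3$. Then $\dim\omega(y_1,Y)=2$, so $b_0=1$, contrary to $b_0\geq2$. Hence $b\geq4$. Since $\rho\geq1$ by \eqref{Ibound}, the right side of \eqref{Qbound} is at most $-1$.
\end{proof}

\begin{prop}\label{altsharp}
Let $k\geq1$ and $\delta\geq k+2$, with $\delta$ even if $k=1$. There is a nondegenerate map $A$ over $\Fp$ with $\dim Q(A)=\binom{k+1}2+\eta(\delta,k)$.
\end{prop}
\begin{proof}
Giving $A$ amounts to giving a $k$-dimensional space $W=V^*\subseteq\Lambda^2U^*$. The dual of $Q(A)$ is the kernel of the multiplication $W\otimes U^*\to\Lambda^3U^*$. Put $l=\delta-k$, and take a basis $\xi_0,\dots,\xi_{k-1},\zeta_1,\dots,\zeta_l$ of $U^*$. Let $W_0$ be spanned by the forms $\varphi_i=\xi_0\wedge\xi_i$ with $1\leq i<k$, and let $W=W_0+\Fp\varphi$, with $\varphi$ chosen below. The kernel contains the $\binom{k+1}2-1$ independent elements
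\[\varphi_i\otimes\xi_0,\qquad\varphi_i\otimes\xi_i,\qquad\varphi_i\otimes\xi_j+\varphi_j\otimes\xi_i\quad(i<j).\]

If $l>k$, let $\varphi=\zeta_1\wedge\zeta_2+\zeta_3\wedge\zeta_4+\cdots$, with last term $\zeta_l\wedge\xi_0$ when $l$ is odd. If $l\leq k$, let $\varphi=\sum_{i=1}^l\xi_{i-1}\wedge\zeta_i$. In the latter case $\varphi\wedge\xi_0\in W_0\wedge U^*$, which gives one more element of the kernel. If moreover $l=2$, then $\varphi\wedge\xi_1\in W_0\wedge U^*$ gives another.

For $k=1$, the form $\varphi$ is symplectic. For $k\geq2$, a vector in the radical of $W_0$ is annihilated by all the $\xi_i$, and if it also lies in the radical of $\varphi$, then it is annihilated by all the $\zeta_i$. So $A$ is nondegenerate, and Proposition \ref{alt} gives equality.
\end{proof}

\section{Upper bounds for the Schur multiplier of a $p$-group}
Let $G$ be a non-abelian $p$-group with parameters \eqref{param}. Let $\mathfrak g=\bigoplus_i\mathfrak g_i$ be its associated Lie ring, where $\mathfrak g_i=\gamma_iG/\gamma_{i+1}G$. The numbers $d_\nu=d(p^\nu\mathfrak g_1)$, $\nu\geq0$, are at most $d$ and have sum $n-k$. Since $M(G^{ab})\cong\Lambda^2G^{ab}$, convexity gives
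\begin{equation}\label{ab}
\log_p|M(G^{ab})|=\sum_\nu\binom{d_\nu}2\leq\alpha.
\end{equation}
Equality holds when $G^{ab}\cong C_{p^{\ell+1}}^{\,s}\times C_{p^\ell}^{\,d-s}$. To bound $e(G)$, we attach a Lie algebra to each layer $p^\nu\mathfrak g/p^{\nu+1}\mathfrak g$.

\begin{lemma}\label{reduction}
There are graded Lie algebras $L^0,L^1,\dots$ such that $L^0=\mathfrak g\otimes\K$,
\[\dim L_i^\nu=d(p^\nu\mathfrak g_i)\ \ (i\geq2),\qquad\mu(L^\nu)\leq\mu,\qquad e(G)\leq\sum_\nu e(L^\nu).\]
In particular $\sum_\nu\dim(L^\nu)'=k$, and almost all $L^\nu$ are abelian and have $e(L^\nu)=0$.
\end{lemma}
\begin{proof}
Let $H$ be a covering group of $G$, so that $G=H/M$ with $M\cong M(G)$ and $M\leq Z(H)\cap\gamma_2H$. Let $\mathfrak h$ be its Lie ring. The kernel of $\mathfrak h_i\to\mathfrak g_i$ is the image of $M\cap\gamma_iH$, so the kernel of $\mathfrak h\to\mathfrak g$ is central. Hence we can write $\mathfrak h=\mathcal F/\mathcal J$ and $\mathfrak g=\mathcal F/\mathcal R$, where $\mathcal F$ is the free Lie ring on $d$ generators and $\mathcal J,\mathcal R$ are graded ideals with $[\mathcal R,\mathcal F]\subseteq\mathcal J$.

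Let $F=\mathcal F/p\mathcal F$. Let $R^\nu$ be the image in $F$ of the ideal $\{f\mid p^\nu f\in\mathcal R\}$, and define $J^\nu$ from $\mathcal J$ in the same way. Then $R^0\subseteq R^\nu$ and $[R^\nu,F]\subseteq J^\nu$. Multiplication by $p^\nu$ gives isomorphisms of graded vector spaces
\[F/R^\nu\cong p^\nu\mathfrak g/p^{\nu+1}\mathfrak g,\qquad F/J^\nu\cong p^\nu\mathfrak h/p^{\nu+1}\mathfrak h.\]
Put $L^\nu=(F/R^\nu_{\geq2})\otimes\K$. This algebra has the stated dimensions and is a quotient of $L^0=\mathfrak g\otimes\K$. The image of $Z$ in $G/\Phi(G)=F_1$ has codimension $\delta$ and is central in $L^0$. So $\delta(L^\nu)\leq\delta$ and $\dim L_2^\nu\leq k'$, whence $\mu(L^\nu)\leq\mu$.

By \eqref{eL}, we have $\dim(F/J^\nu)_{\geq3}\leq e(L^\nu)+\dim(L^\nu)'$. Summing over $\nu$ gives $\log_p|\gamma_3H|\leq\sum_\nu e(L^\nu)+k$. Finally, $|\gamma_2H|=p^k|M(G)|$, and $\gamma_2H/\gamma_3H$ is a quotient of $\Lambda^2H^{ab}\cong M(G^{ab})$. The bound on $e(G)$ follows.
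\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Every non-abelian $p$-group $G$ satisfies $e(G)\leq\sigma_\mu(k')+\tau_\mu(k-k')\leq\sigma_\mu(k)$. In particular,
\[|M(G)|\leq p^{\alpha+\sigma_\mu(k')+\tau_\mu(k-k')}.\]
\end{theorem}
\begin{proof}
Put $k_\nu=d(p^\nu\mathfrak g_2)$, so that $k_0=k'$. Lemma \ref{reduction}, Proposition \ref{lie1} and the superadditivity of $\tau_\mu$ give
\begin{equation}\label{refined}
e(G)\leq\sum_{\nu\geq0}\sigma_\mu(k_\nu)+\tau_\mu(\log_p|\gamma_3G|).
\end{equation}
We have $\sum_{\nu\geq1}k_\nu+\log_p|\gamma_3G|=k-k'$. So by Lemma \ref{numerical}, the terms other than $\sigma_\mu(k')$ add up to at most $\tau_\mu(k-k')$.

For $p\neq3$, the second inequality is the superadditivity of $\sigma_\mu$. For $p=3$ it follows from that of $\tau_\mu$, because $k'\geq\mu-1$ and $\sigma_\mu(m)=\binom\mu2+\tau_\mu(m-\mu+1)$ for $m\geq\mu-1$. The last assertion follows from \eqref{ab}.
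\end{proof}

\begin{theorem}\label{special}
If $k=k'$ and $\delta\geq k+2$, then $|M(G)|\leq p^{\alpha+\binom k2+\eta(\delta,k)}$.
\end{theorem}
\begin{proof}
The subgroup $\gamma_2G$ is central and elementary abelian, so $\Phi(G)\leq Z$. Thus the commutator map $G/Z\times G/Z\to\gamma_2G$ is a nondegenerate alternating map of $\Fp$-spaces. Let $A$ be its extension to $\K$. Then $L^0$ is the direct sum of $L_A$ and an abelian algebra, and $L^\nu$ is abelian for $\nu\geq1$. By Lemma \ref{reduction} and Proposition \ref{alt},
\[e(G)\leq\dim Q(A)-k\leq\binom k2+\eta(\delta,k).\]
Now apply \eqref{ab}.
\end{proof}

\begin{theorem}\label{large}
\begin{enumerate}
\item[(i)] If $2\leq u\leq j\leq\mu$ and $k<\binom ju$, then $e(G)\leq\bigl(\mu-1-\frac{\mu-j+1}u\bigr)k$. In particular, if $c\geq1$ is a fixed integer, $\mu\to\infty$ and $k=o(\mu^{c+1})$, then $e(G)\leq(\frac c{c+1}+o(1))\mu k$.
\item[(ii)] For fixed $p$ and fixed $\mu\geq3$, the difference $(\mu-1)k-e(G)$ tends to infinity with $k$, uniformly in $G$.
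\end{enumerate}
\end{theorem}
\begin{proof}
(i) Apply Proposition \ref{lie2} to each $L^\nu$ and add. For the second assertion, take $u=c+1$ and the least $j$ with $\binom ju>k$. Then $j=o(\mu)$.

(ii) Suppose that $(\mu-1)k-e(G)\leq\Delta$. By Lemma \ref{reduction}, the numbers $(\mu-1)\dim(L^\nu)'-e(L^\nu)$ have sum at most $\Delta$. By Proposition \ref{lie3}, at most $\Delta$ of the $L^\nu$ are non-abelian, and each $\dim(L^\nu)'$ is bounded in terms of $p$, $\mu$ and $\Delta$. Hence so is $k$.
\end{proof}

As in \cite{KMT}, the bounds carry over to cohomology modulo $p$ and to arbitrary finite groups.

\begin{corollary}
Let $p^{\beta}$ be any of the bounds for $|M(G)|$ obtained above. Then $|H^2(G,\Z/p\Z)|\leq p^{\beta+d}$. If $G$ is a Sylow $p$-subgroup of a finite group $E$, then the $p$-part of $|M(E)|$ is at most $p^\beta$.
\end{corollary}
\begin{proof}
The universal coefficient theorem gives $|H^2(G,\Z/p\Z)|=p^{d+d(M(G))}$. The $p$-part of $M(E)$ embeds in $M(G)$ by restriction.
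\end{proof}

\begin{lemma}\label{compare}
The exponent in Theorem \ref{KMTbound} equals \eqref{old}. It exceeds the exponent in Theorem \ref{main} by
\[\tfrac12s(d-s)+(\delta-1)(k-k')-\tau_\mu(k-k')\geq0.\]
This is positive whenever $k>k'$ and $\delta\geq4$, and for $p\neq3$ whenever $k>k'$ and $\delta\geq3$.
\end{lemma}
\begin{proof}
Consider \eqref{seq} with $\delta$ in place of $\mu$. The terms of a block of length $i$ fall short of $\delta-1$ by $\binom i2$ in total, so the whole sequence falls short by $\binom\delta3$. After the first $k'$ terms there remain the last $t$ terms of one block, the blocks of lengths $r-1,\dots,1$, and the tail. Hence
\[\sigma_\delta(k')=(\delta-1)k'-\binom\delta3+\binom r3+\binom t2.\]
Also $\sigma_\delta(k')=\sigma_\mu(k')$, since both equal $\binom{k'+1}2$ when $\mu<\delta$. This gives \eqref{old}. Next, $\alpha=\frac12(d-1)(n-k)-\frac12s(d-s)$. Finally, every term of the sequence defining $\tau_\mu$ is at most $\delta-1$, and its first term is $1$ for $p\neq3$ and at most $2$ for $p=3$.
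\end{proof}

\section{Construction of $p$-groups with large Schur multiplier}
\subsection{Groups attaining the bounds}
Let $V$ be a finite abelian $p$-group, and let $A\colon\Lambda^2\Z^d\to V$ be surjective. Write $v_{ij}$ for the image of the wedge of the $i$th and $j$th basis vectors. Define $Q(A)=(V\otimes\Z^d)/\operatorname{Im}\Psi$ as in Section 3. The next lemma is a variant of the computation of Blackburn and Evens \cite{BE}; see \cite{HMS} for the case of homocyclic abelianization.

\begin{lemma}\label{realize}
Let $q_1,\dots,q_d>1$ be powers of $p$ such that $q_i$ and $\binom{q_i}2$ annihilate $v_{ij}$ for all $i,j$. There is a $p$-group $G=\langle x_1,\dots,x_d\rangle$ with $G^{ab}\cong\prod C_{q_i}$, $\gamma_2G=V\leq Z(G)$, $[x_i,x_j]=v_{ij}$ and $p^{e(G)}=|Q(A)|/|V|$.
\end{lemma}
\begin{proof}
Let $F$ be the free group on $x_1,\dots,x_d$. Let $S/\gamma_3F$ be the kernel of $A$ on $\gamma_2F/\gamma_3F=\Lambda^2\Z^d$. The elements $x_i^{q_i}$ are central modulo $S$ and independent modulo $\gamma_2F$. So $R=\langle S,x_1^{q_1},\dots,x_d^{q_d}\rangle$ is normal, and $R\cap\gamma_2F=S$. Put $G=F/R$.

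We have $\gamma_4F\leq[S,F]$ and $\gamma_3F/[S,F]\cong Q(A)$. Modulo $[S,F]$,
\[[x_i^{q_i},x_j]\equiv[x_i,x_j]^{q_i}[x_i,x_j,x_i]^{\binom{q_i}2}\equiv[x_i,x_j]^{q_i},\]
and these elements are central. So $[R,F]/[S,F]$ is generated by the elements $[x_i,x_j]^{\min(q_i,q_j)}$ with $i<j$. They are independent modulo $\gamma_3F$, and therefore
\[|\gamma_2F/[R,F]|=|Q(A)|\prod_{i<j}\min(q_i,q_j)=|Q(A)|\,|M(G^{ab})|.\]
By Hopf's formula, the left side is $|M(G)|\,|V|$.
\end{proof}

For elementary abelian $V$, the map in the next lemma is the one used in \cite[Section 4]{KMT}.

\begin{lemma}\label{lex}
Let $2\leq\delta\leq d$ and $\delta-1\leq d(V)\leq\binom\delta2$. Write $V=\bigoplus_{1\leq i<j\leq\delta}\langle v_{ij}\rangle$, where $v_{ij}$ has order $p^{w_{ij}}$ and
\[w_{12}\geq w_{13}\geq\dots\geq w_{1\delta}\geq w_{23}\geq\dots\geq w_{\delta-1,\delta}\geq0.\]
Put $v_{ij}=0$ and $w_{ij}=0$ for $j>\delta$. Then any group $G$ given by Lemma \ref{realize} has $d(G/Z)=\delta$ and $e(G)=\sum_\nu\sigma_\delta(d(p^\nu V))$. Thus it gives equality in \eqref{refined}.
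\end{lemma}
\begin{proof}
The generators $x_j$ with $j>\delta$ are central. The elements $v_{12},\dots,v_{1\delta}$ are independent in $V/pV$, so the commutator map modulo $p$ is nondegenerate on the span of $x_1,\dots,x_\delta$. Hence $d(G/Z)=\delta$.

The group $Q(A)$ is graded by multidegree. A pair $i<j$ contributes two summands of order $p^{w_{ij}}$. A triple $h<i<j$ contributes the quotient of $\Z/p^{w_{hi}}\oplus\Z/p^{w_{hj}}\oplus\Z/p^{w_{ij}}$ by $(1,-1,1)$, which has order $p^{w_{hj}+w_{ij}}$. Thus $\log_p|Q(A)|=\sum_{i<j}jw_{ij}$, and $e(G)=\sum_{i<j}(j-1)w_{ij}$.

As $(i,j)$ runs through the pairs in the displayed order, $j-1$ runs through the blocks of the sequence defining $\sigma_\delta$. The pairs with $w_{ij}>\nu$ are the first $d(p^\nu V)$ of them. The formula follows.
\end{proof}

\begin{theorem}\label{sharp}
Let $2\leq\delta\leq d\leq n-k$ and $1\leq k'\leq\binom\delta2$.
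\begin{enumerate}
\item[(i)] Let $k=k'$, with $\delta$ even if $k=1$. Suppose that $p$ is odd or that $n-k\geq d+\delta$. Then some $p$-group with these parameters attains the bound of Theorem \ref{main} if $\delta\leq k+1$, and that of Theorem \ref{special} if $\delta\geq k+2$.
\item[(ii)] Let $k'<k\leq2k'$ and $\delta\leq k'+1$. Suppose that $p\geq5$ and $n-k\geq d+\delta$, or that $p=2$ and $n-k\geq2d+\delta$. Then some $p$-group with these parameters attains the bound of Theorem \ref{main}.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $q_i=p^{\ell+1}$ for $i\leq s$ and $q_i=p^\ell$ for $i>s$, so that equality holds in \eqref{ab}. In each case below $v_{ij}=0$ unless $i,j\leq\delta$. The assumptions on $p$ and $n-k$ ensure that $q_i$ and $\binom{q_i}2$ annihilate $V$ for $i\leq\delta$, so Lemma \ref{realize} applies.

(i) Let $V=C_p^k$. If $\delta\leq k+1$, then Lemma \ref{lex} gives $e(G)=\sigma_\delta(k)$. If $\delta\geq k+2$, use the map of Proposition \ref{altsharp} on the first $\delta$ generators. Then $d(G/Z)=\delta$ and $e(G)=\binom k2+\eta(\delta,k)$.

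(ii) Let $V=C_{p^2}^{\,k-k'}\times C_p^{\,2k'-k}$. Lemma \ref{lex} gives $e(G)=\sigma_\delta(k')+\sigma_\delta(k-k')$.
\end{proof}

\begin{Remark}
Let $p$ be odd and $1\leq k\leq\binom d2$. Among all groups of order $p^n$ with $d(G)=d$ and $|\gamma_2G|=p^k$, of any nilpotency class, the largest Schur multiplier has size exactly $p^{\alpha+\sigma_d(k)}$. The upper bound is Theorem \ref{main} together with $\sigma_\mu\leq\sigma_d$. It is attained by Theorem \ref{sharp}(i) with $\delta=\min(d,k+1)$.
\end{Remark}

\subsection{Groups attaining the leading coefficients}
Let $c,D\geq1$, and let $q>1$ be a power of $p$. Consider the free product
\[\Gamma=\langle x\rangle*\langle y_1,\dots,y_D\rangle=C_q*C_p^D.\]
The kernel $H$ of the projection $\Gamma\to\langle x\rangle$ is the free product of the $q$ conjugates of $C_p^D$ under $\langle x\rangle$. Put $G_1=\Gamma/\gamma_{c+1}H$.

\begin{lemma}\label{freeprod}
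The group $G_1$ is a finite $p$-group with $G_1^{ab}\cong C_q\times C_p^D$ and $d=\delta=k'+1=D+1$. It satisfies $[y_j,{}_ax]=1$ for $a\geq cq$. For fixed $c$ and $q\to\infty$, uniformly in $D$,
\[\log_p|\gamma_2G_1|=(1+o(1))\frac{q^cD^c}c,\qquad\log_p|M(G_1)|\geq(1-o(1))\frac{q^cD^{c+1}}{c+1}.\]
\end{lemma}
\begin{proof}
The factors $W_i=\gamma_iH/\gamma_{i+1}H$ form a Lie algebra over $\Fp$ generated by the $qD$ elements $y_{uj}=y_j^{x^u}$. Witt's formula gives $\dim W_i\leq(qD)^i/i$. The operator $(x-1)^q$ is zero on each $W_i$, which gives the stated relations. The commutators $[y_j,x]$ generate $\gamma_2G_1/\gamma_3G_1$, and $G_1$ maps onto $C_p^D\wr C_q$, which has $\delta=k'+1=D+1$. So $G_1$ has the stated parameters.

For a lower bound on $\dim W_i$, take the free associative $\Fp$-algebra on symbols $X_{uj}$, and factor out all words in which a first index is repeated. Then $y_{uj}\mapsto1+X_{uj}$ defines a homomorphism from $H$ to the group of units. It induces a linear map on $W_i$ that sends commutators to the corresponding Lie brackets. Consider the brackets $[X_{u_1j_1},\dots,X_{u_ij_i}]$ in which $u_1,\dots,u_i$ are distinct and $u_1$ is the least. The only word in such a bracket that begins with its least first index is $X_{u_1j_1}\cdots X_{u_ij_i}$. So these brackets are independent, and $\dim W_i\geq(i-1)!\binom qiD^i$. Hence $\dim W_i=(1+o(1))(qD)^i/i$.

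The first estimate follows, since $\log_p|\gamma_2G_1|=\sum_{i\leq c}\dim W_i-D$. The central extension $\Gamma/[\gamma_{c+1}H,\Gamma]$ of $G_1$ has kernel $W_{c+1}/(x-1)W_{c+1}$. This kernel lies in the commutator subgroup, so it is a quotient of $M(G_1)$. Its dimension is at least $\dim W_{c+1}/q$, which gives the second estimate.
\end{proof}

\begin{theorem}\label{asymp}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] Let $2\leq\delta\leq d$ and $1\leq k'\leq\binom\delta2$. There is a sequence of $p$-groups with these values of $d$, $\delta$, $k'$ such that $k\to\infty$ and $e(G)/k\to\min(\delta-1,k')$.
\item[(ii)] Let $c\geq1$ be an integer and $c<\theta<c+1$. There is a sequence of $p$-groups such that $\mu\to\infty$, $\log k/\log\mu\to\theta$ and $e(G)/(\mu k)\to c/(c+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems \ref{main} and \ref{large}(i), only lower bounds for $e(G)$ are needed.

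(i) A direct factor $C_p^{d-\delta}$ changes none of $\delta$, $k$, $k'$, $e(G)$, so we may assume that $d=\delta$. Put $D=\mu-1$ and $f=\delta-\mu$, fix $c\geq2$, and let $q\to\infty$. We shall choose a $p$-group
\[G_0=\langle x,y_1,\dots,y_D,z_1,\dots,z_f\rangle\]
with the given $\delta$ and $k'$ and with $\log_p|G_0|=O(q)$. Set $z_i=1$ in $G_1$, and let $G\leq G_0\times G_1$ be generated by the $\delta$ pairs of elements with the same name. Since $G$ maps onto $G_0$, we have $d(G)=d(G/Z)=\delta$ and $d(\gamma_2G/\gamma_3G)\geq k'$. We arrange equality as follows.

\textbf{Case 1:} $\delta\leq k'+1$. Here $f=0$. Let $G_0$ be the group of Lemma \ref{lex} with $V=C_p^{k'}$ and all $q_i=p^2$, and put $x=x_1$ and $y_j=x_{j+1}$. All but $k'$ of the pairs of generators commute in $G_0$. The commuting pairs do not involve $x$, so they also commute in $G_1$. Hence $d(\gamma_2G/\gamma_3G)=k'$.

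\textbf{Case 2:} $\delta>k'+1$. Here $D=k'$. Let $a_1<\dots<a_f$ be the first $f$ integers greater than $cq$ and prime to $p$. Put $\mathcal O=\Fp[\lambda]/(\lambda^{a_f+1})$. Let $P$ be the group of units generated by $x=1+\lambda$ and $z_i=1+\lambda^{a_i}$, and let $G_0=\mathcal O^D\rtimes P$, where $y_1,\dots,y_D$ is the standard basis of $\mathcal O^D$.

Consider a product of $x,z_1,\dots,z_f$ with exponents in $\{0,\dots,p-1\}$, not all zero. Its lowest non-constant term has degree prime to $p$, so it is not a $p$th power. Thus $d(P)=f+1$. Moreover $\gamma_2G_0=\lambda\mathcal O^D$, $\gamma_3G_0=\lambda^2\mathcal O^D$ and $Z(G_0)=\lambda^{a_f}\mathcal O^D$. So $G_0$ has the required parameters and size. The relations
\[[x,z_i]=[z_i,z_h]=[y_j,y_h]=1,\qquad[y_j,z_i]=[y_j,{}_{a_i}x]\]
hold in both $G_0$ and $G_1$. Hence the $k'$ elements $[y_j,x]$ generate $\gamma_2G/\gamma_3G$.

In both cases, $k=\log_p|\gamma_2G_1|+O(q)$ and $n-k=O(q)$, so $\log_p|M(G^{ab})|=O(q)$. Since $G$ maps onto $G_1$, Hopf's formula gives $|M(G)|\,|\gamma_2G|\geq|M(G_1)|\,|\gamma_2G_1|$. Therefore $e(G)\geq\log_p|M(G_1)|-O(q)$. As $c\geq2$, Lemma \ref{freeprod} yields $\liminf_{q\to\infty}e(G)/k\geq cD/(c+1)$. Letting $c\to\infty$, with $q$ large enough for each $c$, gives the required sequence.

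(ii) Let $D\to\infty$, let $q$ be the least power of $p$ exceeding $D^{\theta/c-1}$, and take $G=G_1$. Then $q\to\infty$, $\mu=D+1$ and $\log k/\log\mu\to\theta$. Since $\log_p|M(G^{ab})|=\binom{D+1}2=o(q^cD^{c+1})$, Lemma \ref{freeprod} gives $e(G)\geq(\frac c{c+1}-o(1))\mu k$.
\end{proof}

\end{document}
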